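\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cod}{\operatorname{codeg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}

\title{A spectral upper bound for the Tur\'an number of the hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\ex(n,C_6)<0.5892\,n^{4/3}$ for all sufficiently large $n$. The previous upper bounds were $0.6272\,n^{4/3}$ (F\"uredi, Naor and Verstra\"ete, 2006) and $0.6144\,n^{4/3}$ (Das, Islam, Mohapatra and Sen, 2026). We show that every hexagon-free graph has an orientation satisfying an entrywise cubic matrix inequality, and we test this inequality against two different nonnegative vectors built from the Perron eigenvector.
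\end{abstract}

\section{Introduction}

Let $\ex(n,C_6)$ be the maximum number of edges in an $n$-vertex graph with no cycle of length six. Bondy and Simonovits \cite{BS} proved that $\ex(n,C_6)=O(n^{4/3})$, and Erd\H{o}s and Simonovits \cite{ES} conjectured that $\ex(n,C_6)\sim\frac12n^{4/3}$. F\"uredi, Naor and Verstra\"ete \cite{FNV} disproved the conjecture by showing that $\ex(n,C_6)>0.5338\,n^{4/3}$ for infinitely many $n$. They also proved that $\ex(n,C_6)<0.6272\,n^{4/3}$ for all large $n$. To our knowledge, the best previous upper bound is the recent one of Das, Islam, Mohapatra and Sen \cite{DIMS}:
\[
\ex(n,C_6)\le \alpha n^{4/3}+O(n),\qquad \alpha=0.6143\ldots,
\]
where $4\alpha^3(3/2)^{1-1/(2\alpha)}=1$. We prove the following.

\begin{theorem}\label{thm:main}
Let $\mu=0.6527\ldots$ be the unique root of $\mu^3-3\mu^2+1=0$ in $(0,1)$, and let
\[
\beta=\left(\frac{5+4\sqrt2}{14\,(4-\mu^3)}\right)^{1/3}=0.58917\ldots.
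\]
Then $\ex(n,C_6)\le\beta n^{4/3}+7000\,n$ for every $n$. In particular,
\[
\ex(n,C_6)<0.5892\,n^{4/3}
\]
for all sufficiently large $n$.
\end{theorem}

This closes about $31\%$ of the gap between the upper bound of \cite{DIMS} and the lower bound of \cite{FNV}. We have not optimised the linear term.

The proof has two parts. Given an orientation of a graph $G$, let $B$ be the matrix with $B(u,v)=1$ if $u\to v$ and $B(u,v)=0$ otherwise. Then $A=B+B^\T$ is the adjacency matrix of $G$. Define the symmetric matrix
\begin{equation}\label{eq:W}
W=A^3-\tfrac12\bigl(B^\T BA+AB^\T B\bigr).
\end{equation}
Write $J$ for the all-ones matrix and $\|\cdot\|$ for the Euclidean norm and its operator norm. \emph{All inequalities between matrices or between vectors are entrywise.}

\begin{proposition}\label{prop:comb}
Every $C_6$-free graph of maximum degree $\Delta$ has an orientation such that $W\le J+Z$ for some matrix $Z$ with $\|Z\|\le31\Delta^2$.
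\end{proposition}

\begin{proposition}\label{prop:spec}
Let $G$ be a connected graph with $n\ge2$ vertices and average degree $d$. If an orientation of $G$ satisfies $W\le J+Z$, then
\[
d^3\le 8\beta^3n+5\|Z\|.
\]
\end{proposition}

\paragraph{Relation to earlier work.}
The idea of orienting a hexagon-free graph to control the pairs joined by two paths of length three is due to F\"uredi, Naor and Verstra\"ete \cite{FNV}. The sum of all entries of $W$ is $\sum_{u\to v}(d_u+d_u^-)d_v$, where $d_u$ and $d_u^-$ denote degree and in-degree. Up to lower-order terms, this is the quantity bounded in \cite{DIMS}, where it is combined with a maximum-cut estimate. Proposition~\ref{prop:comb} is an entrywise version of that count, with an error that is small in operator norm. This allows us to weight the two ends of a path differently. The main new ingredients are the choice of these weights and the exact identity in Lemma~\ref{lem:identity}.

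Apart from standard linear algebra, the only result we use without proof is a case of the Erd\H{o}s--Gallai theorem \cite{EG}: a graph on $k$ vertices with no path of four edges has at most $3k/2$ edges.

\section{The matrix inequality}

In this section $G$ is a $C_6$-free graph on $n$ vertices, with minimum degree $\delta$ and maximum degree $\Delta$. We write $N(x)$ for the neighbourhood of $x$, $N_2(x)$ for the set of vertices at distance exactly two from $x$, and $e(S)$ for the number of edges inside $S$. Put $\cod(u,v)=|N(u)\cap N(v)|$. We specify a hexagon by listing its vertices in cyclic order.

\subsection{Local structure}

\begin{lemma}\label{lem:local}
Let $x$ be a vertex and $S\subseteq N(x)$. For $v\notin S\cup\{x\}$ put $S_v=N(v)\cap S$.
\begin{itemize}
\item[(a)] $e(S)\le\frac32|S|$.
\item[(b)] If $v\ne v'$ and $|S_v|,|S_{v'}|\ge2$, then $S_v$ and $S_{v'}$ are disjoint or are the same two-element set. In particular, $\sum_{v:\,|S_v|\ge3}|S_v|\le|S|$.
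\item[(c)] At least $\frac12(\delta-5)|S|$ vertices outside $S\cup\{x\}$ have a neighbour in $S$.
\item[(d)] $e(N_2(x))\le\frac32|N_2(x)|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A path of four edges in $S$ would form a hexagon with $x$. Apply the Erd\H{o}s--Gallai theorem.

(b) Suppose that $u'\in S_v\cap S_{v'}$. Unless $S_v$ and $S_{v'}$ are the same two-element set, there are distinct $u\in S_v\setminus\{u'\}$ and $u''\in S_{v'}\setminus\{u'\}$. Then $x,u,v,u',v',u''$ is a hexagon.

(c) By (a), $\sum_v|S_v|\ge(\delta-1)|S|-2e(S)\ge(\delta-4)|S|$. By (b), the sets $S_v$ of size one or two contribute at least $(\delta-5)|S|$ to this sum.

(d) For each $v\in N_2(x)$ choose a neighbour $\pi(v)\in N(x)$. If $v_0v_1v_2$ is a path in $N_2(x)$, then $\pi(v_0)=\pi(v_2)$, since otherwise $x,\pi(v_0),v_0,v_1,v_2,\pi(v_2)$ is a hexagon. A path $v_0v_1v_2v_3v_4$ in $N_2(x)$ would therefore have $\pi(v_0)=\pi(v_4)$, and would form a hexagon with this vertex. Apply the Erd\H{o}s--Gallai theorem again.
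\end{proof}

The next lemma appears in \cite{FNV} with different constants.

\begin{lemma}\label{lem:degree}
If $\delta\ge5$, then $\Delta(\delta-5)^2\le4n$.
\end{lemma}

\begin{proof}
Let $x$ have degree $\Delta$. By Lemma~\ref{lem:local}(c), $|N_2(x)|\ge\frac12(\delta-5)\Delta$. Choose $\pi$ as above. For $u\in N(x)$ let $X_u=\pi^{-1}(u)$, and let $Y_u$ be the set of vertices outside $X_u\cup\{u\}$ with a neighbour in $X_u$. Lemma~\ref{lem:local}(c), applied at $u$, gives $|Y_u|\ge\frac12(\delta-5)|X_u|$.

The sets $Y_u$ are pairwise disjoint. Indeed, if $u\neq u'$ and $y\in Y_u\cap Y_{u'}$ has neighbours $v\in X_u$ and $v'\in X_{u'}$, then $x,u,v,y,v',u'$ is a hexagon. Hence $n\ge\frac12(\delta-5)|N_2(x)|\ge\frac14(\delta-5)^2\Delta$.
\end{proof}

\subsection{The orientation}

For an ordered pair $(u,v)$ of adjacent vertices, put
\[
t(u,v)=\max\{\cod(u,u'):u'\in N(v)\setminus\{u\}\},
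\]
with $\max\emptyset=0$. Orient the edges so that $u\to v$ implies $t(u,v)\ge t(v,u)$, breaking ties arbitrarily.

\begin{lemma}\label{lem:orient}
Let $u\ne u'$ have codegree $k\ge4$, and let $v$ be a common neighbour of $u$ and $u'$. If $v\to u$, then $\cod(v,u')\ge k$.
\end{lemma}

\begin{proof}
We have $t(v,u)\ge t(u,v)\ge k$, so some $v'\in N(u)\setminus\{v\}$ satisfies $\cod(v,v')\ge k$. Suppose that $v'\ne u'$. Choose a common neighbour $w$ of $u,u'$ outside $\{v,v'\}$, and a common neighbour $w'$ of $v,v'$ outside $\{u,u',w\}$. Then $u,w,u',v,w',v'$ is a hexagon. Hence $v'=u'$.
\end{proof}

Call a pair $\{x,v\}$ at distance two \emph{good} if either
\begin{itemize}
\item it has exactly one common neighbour, or
\item it has exactly two common neighbours $u,u'$, and all four edges between $\{u,u'\}$ and $\{x,v\}$ are directed towards $\{x,v\}$.
\end{itemize}
The other pairs at distance two are \emph{bad}. Define symmetric nonnegative matrices $R$ and $E$ by
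\[
R(x,v)=\begin{cases}\cod(x,v)&\text{if $\{x,v\}$ is bad},\\0&\text{otherwise},\end{cases}
\qquad
E(x,y)=\begin{cases}A^3(x,y)&\text{if }\dist(x,y)\le2,\\0&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:rows}
Every row sum of $R$ is at most $9\Delta$, and every row sum of $E$ is at most $13\Delta^2$.
\end{lemma}

\begin{proof}
Fix $x$ and apply Lemma~\ref{lem:local} with $S=N(x)$.

By part (b), the vertices $v\in N_2(x)$ with $|S_v|\ge3$ contribute at most $\Delta$ to row $x$ of $R$. Also, the distinct two-element sets of the form $S_v$ are pairwise disjoint. Fix one such set $\{u,u'\}$. We claim that the number of $v$ with $S_v=\{u,u'\}$ and $\{x,v\}$ bad is at most
\begin{equation}\label{eq:bad}
2+\cod(x,u)+\cod(x,u').
\end{equation}
Put $k=\cod(u,u')$. The number in question is at most $k-1$, so we may assume $k\ge4$. If $x\to u$ or $x\to u'$, the claim follows from Lemma~\ref{lem:orient}.

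Otherwise $u\to x$ and $u'\to x$, so each $v$ being counted satisfies $v\to u$ or $v\to u'$. Suppose that two of them, $v_1$ and $v_2$, satisfy $v_i\to u$. By Lemma~\ref{lem:orient}, $\cod(v_i,u')\ge4$ for $i=1,2$. Choose a common neighbour $w_1$ of $v_1,u'$ outside $\{u,v_2\}$, and a common neighbour $w_2$ of $v_2,u'$ outside $\{u,v_1,w_1\}$. Then $u,v_1,w_1,u',w_2,v_2$ is a hexagon. So at most one $v$ has $v\to u$, and likewise at most one has $v\to u'$. This proves the claim.

Summing \eqref{eq:bad} over the disjoint pairs $\{u,u'\}$ gives at most $\Delta+2e(S)\le4\Delta$. Each vertex counted contributes $2$ to row $x$ of $R$, so this row has sum at most $\Delta+8\Delta=9\Delta$.

The sum of row $x$ of $E$ is the number of walks $x,u,v,y$ with $\dist(x,y)\le2$. These fall into five classes.
\begin{itemize}
\item $v=x$. There are at most $\Delta^2$ such walks.
\item $v\in S$. There are at most $2e(S)\Delta\le3\Delta^2$, by part (a).
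\item $v\in N_2(x)$ and $|S_v|\ge3$. There are at most $\Delta^2$, by part (b).
\item $v\in N_2(x)$, $|S_v|\le2$ and $y\in S$. Each $(u,v)$ allows at most two choices of $y$, so there are at most $2\Delta^2$.
\item $v\in N_2(x)$, $|S_v|\le2$ and $y\in N_2(x)$. Each $(v,y)$ allows at most two choices of $u$, so there are at most $4e(N_2(x))\le6\Delta^2$, by part (d).
\end{itemize}
The total is at most $13\Delta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comb}]
Use the orientation above and put $Z=E+RA+AR$. This matrix is symmetric and nonnegative, and its row sums are at most $31\Delta^2$ by Lemma~\ref{lem:rows}. Hence $\|Z\|\le31\Delta^2$.

By \eqref{eq:W}, $W(x,y)$ is a weighted count of the walks $x,u,v,y$. A walk has weight $\frac12$ if $x\leftarrow u\to v$ or $u\leftarrow v\to y$ (these cannot both hold), and weight $1$ otherwise. Thus $W(x,y)\le E(x,y)$ if $\dist(x,y)\le2$, and $W(x,y)=0$ if $\dist(x,y)>3$.

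Suppose that $\dist(x,y)=3$. Every walk $x,u,v,y$ then has $u\in N(x)$ and $v\in N_2(x)$. Two such walks with disjoint middle edges would form a hexagon. So the middle edges are pairwise intersecting edges of a bipartite graph, and hence they all share a vertex. Since $W$ and $Z$ are symmetric, we may exchange $x$ and $y$ if necessary and assume that all the walks use the same vertex $v\in N_2(x)$. There are then exactly $\cod(x,v)$ walks.

If $\{x,v\}$ is good, there is either one walk, or there are two walks of weight $\frac12$ each. In both cases $W(x,y)\le1$. If $\{x,v\}$ is bad, then $W(x,y)\le R(x,v)\le(RA)(x,y)$. Hence $W\le J+Z$.
\end{proof}

\section{The spectral argument}\label{sec:spec}

Let $G$ be a connected graph on $n\ge2$ vertices with average degree $d$, and fix any orientation of it. Let $\lambda$ be the largest eigenvalue of $A$, and let $f$ be the corresponding unit eigenvector with positive entries. Put
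\[
P=\frac{A}{\lambda},\qquad D=\frac{B-B^\T}{\lambda},\qquad b=\frac B\lambda=\frac{P+D}2,\qquad s=Df.
\]
The matrix $P$ is symmetric with spectrum in $[-1,1]$, and $Pf=f$. The matrix $D$ is skew-symmetric. Our two test vectors are
\[
p=bf=\frac{f+s}2,\qquad q=f+b^\T f=\frac{3f-s}2.
\]
The vectors $bf$ and $b^\T f$ are nonnegative, with sum $f$ and difference $s$. Therefore
\begin{equation}\label{eq:basic}
0\le p\le f,\qquad 0\le q\le2f,\qquad \|s\|\le1.
\end{equation}
Also $\ip fs=0$, since $D$ is skew-symmetric. We bound $\ip p{Wq}$ from below and $\ip p{Jq}$ from above.

\subsection{The lower bound}

For a matrix $X$, write $[X]=\ip f{Xf}$. Note that $[X]\ge0$ whenever $X$ has nonnegative entries.

\begin{lemma}\label{lem:identity}
We have
\begin{align}
8\,[b^3]&=1-\ip s{(2I+P)s},\label{eq:id1}\\
\lambda^{-3}\ip p{Wq}&=\frac12+\frac18\ip s{(P-P^3)s}+[b^3Pb].\label{eq:id2}
\end{align}
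\end{lemma}

\begin{proof}
We use three rules.
\begin{itemize}
\item $[PX]=[XP]=[X]$, because $P$ is symmetric and $Pf=f$.
\item Reversing a word in $P$ and $D$ that contains $k$ letters $D$ multiplies its bracket by $(-1)^k$, because $[X]=[X^\T]$. In particular, $[D]=[D^3]=[DPDPD]=0$.
\item $\ip s{Xf}=-[DX]$ and $\ip s{Xs}=-[DXD]$.
\end{itemize}
Expanding $(P+D)^3$ gives
\[
8[b^3]=[(P+D)^3]=1+2[D^2]+[DPD],
\]
which is \eqref{eq:id1}. Next, $16[b^3Pb]=[(P+D)^3]+[(P+D)^3PD]$. Two of the eight terms of the last bracket vanish, and we obtain
\begin{equation}\label{eq:exp1}
\begin{split}
16[b^3Pb]={}&1+2[D^2]+2[DPD]+[DP^2D]+[DP^3D]\\
&+[D^2PD]+[D^2P^2D]+[D^3PD].
\end{split}
\end{equation}

Since $4b^\T b=(P-D)(P+D)$, the symmetric matrix $M=8W/\lambda^3$ equals
\[
M=6P^3+DP^2-P^2D+D^2P+PD^2.
\]
The three rules give
\begin{align*}
\ip f{Mf}&=6+2[D^2],\\
\ip s{Mf}&=-[D^2]+[DP^2D]+[D^2PD],\\
\ip s{Ms}&=-6[DP^3D]-2[D^2P^2D]-2[D^3PD].
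\end{align*}
As $4\ip p{Mq}=3\ip f{Mf}+2\ip s{Mf}-\ip s{Ms}$, it follows that
\begin{equation}\label{eq:exp2}
\begin{split}
16\lambda^{-3}\ip p{Wq}={}&9+2[D^2]+[DP^2D]+3[DP^3D]\\
&+[D^2PD]+[D^2P^2D]+[D^3PD].
\end{split}
\end{equation}
Subtracting \eqref{eq:exp1} from \eqref{eq:exp2} leaves
\[
8-2[DPD]+2[DP^3D]=8+2\ip s{(P-P^3)s}.
\]
This proves \eqref{eq:id2}.
\end{proof}

\begin{lemma}\label{lem:lower}
$\displaystyle \ip p{Wq}\ge\frac{4-\mu^3}{8}\,\lambda^3$.
\end{lemma}

\begin{proof}
Since $1+\mu^3=3\mu^2$ and $2\mu>1$, every $t\in[-1,1]$ satisfies
\[
t-t^3+\mu^3(2+t)=(2\mu-t)(t+\mu)^2\ge0.
\]
Apply this to the eigenvalues of $P$, and then use \eqref{eq:id1} and $[b^3]\ge0$:
\[
\ip s{(P-P^3)s}\ge-\mu^3\ip s{(2I+P)s}\ge-\mu^3.
\]
The lemma follows from \eqref{eq:id2}, because $[b^3Pb]\ge0$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
$\displaystyle \Bigl(\frac d\lambda\Bigr)^3\ip p{Jq}\le\frac{5+4\sqrt2}{14}\,n$.
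\end{lemma}

\begin{proof}
Let $\one$ be the all-ones vector, and put
\[
\theta=\frac d\lambda\in(0,1],\qquad a=\frac{\ip\one f}{\sqrt n},\qquad z=\frac{\ip\one s}{\sqrt n}.
\]
Then $\ip p{Jq}=\frac n4(a+z)(3a-z)$. The vectors $f$ and $s$ are orthogonal and have norm at most one, so
\begin{equation}\label{eq:bessel}
a^2+z^2\le1.
\end{equation}

The equation $Af=\lambda f$ gives $\sum_{u\to v}f_uf_v=\lambda/2$. It also gives
\[
\sum_{u\to v}\frac{(f_v-f_u)^2}{f_uf_v}
=\sum_u\sum_{v\in N(u)}\frac{f_v}{f_u}-dn=(\lambda-d)n.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dirichlet}
z^2=\frac1{\lambda^2n}\Bigl(\sum_{u\to v}(f_v-f_u)\Bigr)^2
\le\frac1{\lambda^2n}\cdot\frac\lambda2\cdot(\lambda-d)n=\frac{1-\theta}2.
\end{equation}
Adding six times \eqref{eq:dirichlet} to \eqref{eq:bessel} yields $a^2+7z^2\le4-3\theta$.

Let $L=(10+8\sqrt2)/7$. Then $L>3$ and $(L-3)(7L+1)=\frac17(8\sqrt2-11)(8\sqrt2+11)=1$. Hence
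\[
L(a^2+7z^2)-(a+z)(3a-z)=(L-3)a^2-2az+(7L+1)z^2
\]
is the square of a real linear form. Since $\theta^3(4-3\theta)\le1$ on $[0,1]$, we conclude that
\[
\theta^3\ip p{Jq}\le\frac{Ln}4\,\theta^3(4-3\theta)\le\frac{Ln}4=\frac{5+4\sqrt2}{14}\,n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spec}]
By \eqref{eq:basic}, the vectors $p$ and $q$ are nonnegative, with $\|p\|\le1$ and $\|q\|\le2$. So $W\le J+Z$ implies
\[
\ip p{Wq}\le\ip p{Jq}+2\|Z\|.
\]
Multiply by $(d/\lambda)^3\le1$ and apply Lemmas~\ref{lem:lower} and~\ref{lem:upper}:
\[
\frac{4-\mu^3}8\,d^3\le\frac{5+4\sqrt2}{14}\,n+2\|Z\|.
\]
Since $16/(4-\mu^3)<5$, this gives $d^3\le8\beta^3n+5\|Z\|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put $C=7000$, and note that $\beta>\frac12$. Suppose that some $C_6$-free graph $G$ on $n$ vertices has more than $\beta n^{4/3}+Cn$ edges, and choose one with $n$ minimal. Clearly $n\ge2$. The function $n\mapsto\beta n^{4/3}+Cn$ is superadditive, so $G$ is connected. Deleting a vertex of minimum degree does not give a counterexample, so
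\[
\delta>\beta\bigl(n^{4/3}-(n-1)^{4/3}\bigr)+C\ge\beta n^{1/3}+C>\tfrac12n^{1/3}+5.
\]
Lemma~\ref{lem:degree} now gives $\Delta\le16n^{1/3}$. By Propositions~\ref{prop:comb} and~\ref{prop:spec}, the average degree $d$ satisfies
\[
d^3\le8\beta^3n+155\Delta^2\le8\beta^3n+39680\,n^{2/3}.
\]
On the other hand, $d>2\beta n^{1/3}+2C$, so
\[
d^3>8\beta^3n+24\beta^2Cn^{2/3}>8\beta^3n+42000\,n^{2/3}.
\]
This contradiction proves the first assertion.

For the numerical bound, the polynomial $t^3-3t^2+1$ is decreasing on $(0,1)$ and negative at $t=0.6528$. Thus $\mu^3<0.2782$, and
\[
\beta^3<\frac{10.6569}{14\cdot3.7218}<0.20453<0.5892^3.
\]
This completes the proof.\qed

\section{The limit of the matrix inequality}

We do not claim that $\beta$ is the true constant. However, the inequality $W\le J$, viewed as a condition on nonnegative real matrices $B$, cannot by itself give a constant below $0.582$. To see this, take
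\[
B_0=\begin{pmatrix}0&4&6\\0&0&5\\0&0&0\end{pmatrix},
\qquad\text{for which \eqref{eq:W} gives}\qquad
W_0=\begin{pmatrix}240&204&231\\204&120&192.5\\231&192.5&120\end{pmatrix}.
\]
With $(n_1,n_2,n_3)=(245,170,218)$ we have $W_0(i,j)\le\sqrt{n_in_j}$ for all $i,j$. Partition a set of $n=633k^3$ points into classes $V_i$ of size $n_ik^3$, and let $B$ equal $B_0(i,j)/(k^2\sqrt{n_in_j})$ on $V_i\times V_j$. Then $W$ equals $W_0(i,j)/\sqrt{n_in_j}\le1$ on $V_i\times V_j$. The entries of $B$ sum to at least
\[
(4\cdot204+6\cdot231+5\cdot192.5)\,k^4=3164.5\,k^4>0.582\,n^{4/3}.
\]
This weighted example gives no lower bound on $\ex(n,C_6)$. It shows that $\beta$ is within $0.008$ of the best constant obtainable from this relaxation.

\end{document}
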